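\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Optimal aggregation under mixability alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study model selection aggregation of $M$ predictors, equipped with a
prior, from $n$ independent observations. Lecu\'e and Rigollet
[\textit{Ann. Statist.} \textbf{42} (2014) 211--224] obtained optimal
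oracle inequalities, in expectation and in deviation, for bounded,
Lipschitz and strongly convex losses. We replace these three conditions
by $\eta$-mixability. With probability $1-e^{-x}$, $x\ge1$, our aggregate
has excess risk of order at most $(\log M+x\min(B,\log M))/(\eta n)$,
where $B/\eta$ bounds the differences of losses and $B\ge2$ may be
infinite. This rate is minimax, and we also find its asymptotic constant.
In particular, it settles Kullback--Leibler aggregation of arbitrary
densities in the misspecified case. Conversely, for convex losses on a
compact set, mixability is necessary for fast rates, and the best
constant in front of $(\log M)/n$ is the inverse of the mixability
constant.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 68Q32; secondary
62G08, 62G05.\\
\textit{Key words.} Learning theory, aggregation, mixability, oracle
inequalities, minimax lower bounds.

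\section{Introduction and main results}\label{sec:intro}

Consider a random pair $Z=(X,Y)\in\cX\times\cY$ with unknown law $P$, and
a sample $Z_1,\dots,Z_n$ of independent copies of $Z$. A predictor is a
measurable map $f$ from $\cX$ to a space of predictions $\cA$. Given a
measurable \emph{loss} $\ell:\cY\times\cA\to(-\infty,+\infty]$, its
\emph{risk} is
\[
R(f)=P\,\ell(Y,f(X)).
\]
Here and below, $Pg$ is the integral of $g$ against $P$, the sample being
held fixed. We fix a \emph{dictionary} of deterministic predictors
$f_1,\dots,f_M$ and a \emph{prior} $\pi=(\pi_1,\dots,\pi_M)$ with positive
entries, and we write $K_j=\log(1/\pi_j)$. We only require that each
$R(f_j)$ be well defined in $(-\infty,+\infty]$ and that one of them be
finite.

Model selection aggregation \cite{Nem00,Cat04,Tsy03} asks for a predictor
$\hat f$, computed from the sample, such that
$R(\hat f)\le\min_jR(f_j)+\Delta$ with a \emph{residual} $\Delta$ as small
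as possible. This oracle inequality may be required in expectation, or
\emph{in deviation}, that is, with probability at least $1-e^{-x}$. For
the bounded squared loss, the optimal residual in expectation is of order
$(\log M)/n$ \cite{Tsy03}. Progressive mixture rules attain it
\cite{Cat04,Yan00,JRT08}, and do so for every mixable loss \cite{Aud09},
but they are suboptimal in deviation \cite{Aud08}. The first aggregates
that are optimal in deviation were built in \cite{Aud08,LM09}. Lecu\'e and
Rigollet \cite{LR14} then showed that the $Q$-aggregate of \cite{DRZ12}
satisfies
\begin{equation}\label{eq:LR}
R(\hat f)\le\min_j\Bigl[R(f_j)+\frac{\beta(K_j+2x)}n\Bigr]
\end{equation}
with probability at least $1-e^{-x}$, and the same bound without $x$ in
expectation. They assume that outputs and predictions lie in a bounded
interval, on which the loss is $C_1$-Lipschitz and $C_2$-strongly convex.
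Their condition on $\beta$ forces $\beta>20C_1^2/C_2$.

This theorem has been extended in several directions. A sequential
procedure with a similar guarantee appears in \cite{Win17}. For the
squared loss, localized bounds are proved in \cite{MVZ23} and universal
rates in \cite{HRW26b}, while \cite{HRW26a} shows that plain exponential
weights are optimal in expectation. As for the assumptions on the loss,
the best result we know is that of van der Hoeven, Zhivotovskiy and
Cesa-Bianchi \cite{HZC23}, which improves on \cite{Meh17}. For an
$\eta$-exp-concave loss whose differences are at most $B/\eta$, they
obtain the residual
\begin{equation}\label{eq:HZC}
\frac{2K_j+8\max(B,1)\,x}{\eta n}.
\end{equation}
It is vacuous for unbounded losses, the most important of which is the
logarithmic loss. For that loss, Compton, Lugosi, Mourtada, Qian and
Zhivotovskiy \cite{CLMQZ26} recently proved that the optimal residual is
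of order $x(\log M)/n$ \emph{when the true density belongs to the
dictionary}; the lower bound comes from \cite{Mou25,HOE25}. Their
extension to the misspecified case, which is the usual setting of
aggregation, loses logarithmic factors.

Our purpose is to find the weakest assumption under which an inequality
like (\ref{eq:LR}) holds, together with the best possible residual. The
assumption turns out to be Vovk's mixability \cite{Vov98}. Let $\Theta$ be
the probability simplex of $\mathbb R^M$.

\begin{hyp}\label{hyp:mix}
The loss is \emph{$\eta$-mixable} for some $\eta>0$: for each $M$ there is
a measurable map $\sigma:\Theta\times\cA^M\to\cA$ such that
\begin{equation}\label{eq:mix}
e^{-\eta\ell(y,\sigma(\theta,a_1,\dots,a_M))}\ge
\sum_{j=1}^M\theta_je^{-\eta\ell(y,a_j)}
\end{equation}
for all $y\in\cY$, $\theta\in\Theta$ and $a_1,\dots,a_M\in\cA$.
\end{hyp}

We put $f_\theta=\sigma(\theta,f_1,\dots,f_M)$. If the loss is
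$\eta$-exp-concave, one may take $f_\theta=\sum_j\theta_jf_j$. This covers
the logarithmic loss, with $\eta=1$. We also set
\[
p_j(Z)=e^{-\eta\ell(Y,f_j(X))},\qquad p_\theta=\sum_j\theta_jp_j,
\]
and we call \emph{range} the smallest $B\in[0,\infty]$ such that
$p_j\le e^Bp_k$ a.s.\ for all $j,k$. The range is infinite if no finite
number has this property.

The $Q$-aggregate can have infinite risk under Assumption~\ref{hyp:mix}
(see the end of Section~\ref{sec:proofBC}), so we use another procedure.
It has three parameters $s>0$, $\varepsilon\in[0,1/2]$ and $\kappa\ge0$.
Let $\nu=(1-e^{-s})/s\in(0,1)$ and
\[
\pen(\theta)=\sum_{j}\theta_j\log\frac{\theta_j}{\pi_j}
+\kappa\sum_{j}\bigl(\sqrt{\theta_j}-\sqrt{\pi_j}\bigr)^2 .
\]
Starting from $S^0=0\in\mathbb R^M$ and $\theta^0=\pi$, define for
$t=1,\dots,n$
\begin{equation}\label{eq:update}
g^t_j=\log\Bigl(1-\nu+\nu\frac{p_j(Z_t)}{p_{\theta^{t-1}}(Z_t)}\Bigr),\quad
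S^t=S^{t-1}+g^t,\quad
\theta^t=\mathop{\rm argmax}_{\theta\in\Theta}
\bigl[\langle\theta,S^t\rangle-\pen(\theta)\bigr],
\end{equation}
with $g^t=0$ if the denominator vanishes. The aggregate is
$f_{\hat\theta}$, where
\begin{equation}\label{eq:average}
\hat\theta=\frac1W\sum_{t=1}^nw_t\theta^{t-1},\qquad
w_t=1-\frac{\varepsilon t}n,\qquad W=\sum_{t=1}^nw_t.
\end{equation}

When $\kappa=0$, (\ref{eq:update}) is the Soft-Bayes update of
\cite{OLL17}, a form of the Prod algorithm \cite{CMS07}. The idea of
evaluating each expert after mixing it with the current aggregate, in
order to obtain deviation bounds, is taken from \cite{HZC23}. Penalties
that add a square-root term to the entropy have been used for bandits
\cite{ZLW19}. Here the Hellinger term makes the weight of a lagging expert
decay polynomially instead of exponentially, and the decreasing $w_t$
convert a small value of $\hat\theta_j$ into a gain. Together they allow
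us to dispense with boundedness.

\begin{Theorem}\label{thm:A}
Let Assumption~\ref{hyp:mix} hold and put
$D=\eta n(1-\varepsilon)(1-e^{-s})$. Fix $x>0$ and an index $j$ with
$R(f_j)<\infty$.
\begin{enumerate}
\item[(i)] With probability at least $1-e^{-x}$,
\[
R(f_{\hat\theta})\le R(f_j)+\frac{s(K_j+2\kappa)+(B+2)x}{D}.
\]
\item[(ii)] Let $b\ge3$ satisfy
$s\varepsilon\kappa\sqrt{\pi_je^{b}}\ge17(b+x)$. Whatever the range, with
probability at least $1-e^{-x}$,
\[
R(f_{\hat\theta})\le R(f_j)+\frac{s(K_j+2\kappa)+b(x+1)}{D}.
\]
\item[(iii)] Whatever the range,
$\E R(f_{\hat\theta})\le R(f_j)+s(K_j+2\kappa)/D$.
\end{enumerate}
\end{Theorem}

\begin{cor}\label{cor:main}
Let Assumption~\ref{hyp:mix} hold and let $x>0$.
\begin{enumerate}
\item[(a)] Take $s=1$, $\varepsilon=1/2$ and $\kappa\ge1$. With
probability at least $1-e^{-x}$,
\[
R(f_{\hat\theta})\le\min_j\Bigl[R(f_j)+\frac4{\eta n}
\bigl(K_j+2\kappa+(1+x)b_j\bigr)\Bigr],
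\]
where $b_j=\min\{B+2,\ 2K_j+2\log_+((1+x)/\kappa)+13\}$.
\item[(b)] Suppose that $B<\infty$, $M\ge2$ and $\pi$ is uniform. Take
$\varepsilon=\kappa=0$. For a suitable $s$, depending on $M$, $B$ and $x$,
with probability at least $1-e^{-x}$,
\[
R(f_{\hat\theta})\le\min_jR(f_j)+
\frac{\log M+\sqrt{2(B+2)x\log M}+2(B+2)x}{\eta n}.
\]
\end{enumerate}
\end{cor}

With $\kappa=1+x$, the residual in (a) is of order at most
$(1+x)(1+K_j)/(\eta n)$, under mixability alone. For instance, given
arbitrary densities $f_1,\dots,f_M$ and a sample from an arbitrary density
$f^*$, the mixture $f_{\hat\theta}$ with uniform prior satisfies
\[
\KL(f^*,f_{\hat\theta})\le\min_j\KL(f^*,f_j)
+\frac{4\log M+4(1+x)(2\log M+15)}n
\]
with probability at least $1-e^{-x}$. (Adding $\log f^*(y)$ to the loss
does not change the procedure.) Thus misspecification costs nothing in the
rate found in \cite{CLMQZ26}. With $\kappa=1$, the procedure depends on
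neither $x$ nor $B$. When $B$ is large, it then pays an extra term of
order $x\log(1+x)/(\eta n)$, which no such procedure can avoid (see again
the end of Section~\ref{sec:proofBC}).

For bounded losses, take $s=1$ and $\varepsilon=\kappa=0$ in
Theorem~\ref{thm:A}(i). The residual is at most
$1.6(K_j+(B+2)x)/(\eta n)$, which is smaller than (\ref{eq:HZC}). In the
setting of \cite{LR14}, the loss is exp-concave with $\eta=C_2/C_1^2$,
because $\ell''\ge C_2\ge\eta(\ell')^2$ in the sense of distributions. The
interval has length at most $2C_1/C_2$, so $B\le2$. The residual is then
at most $1.6(C_1^2/C_2)(K_j+4x)/n$, which is smaller than the one in
(\ref{eq:LR}).

We now turn to optimality. Our first lower bound concerns a fixed loss.

\begin{hyp}\label{hyp:cvx}
The set $\cA$ is a compact convex subset of $\mathbb R^d$. For each $y$,
the map $\ell(y,\cdot):\cA\to[0,\infty]$ is convex, continuous and not
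identically infinite.
\end{hyp}

\begin{Theorem}\label{thm:B}
Let Assumption~\ref{hyp:cvx} hold, let $\eta>0$, and suppose that the loss
is not $\eta$-mixable. There is $C>0$ such that, for every $\delta>0$, all
large enough $M$ and all $n\ge C\log M$, some dictionary of size $M$ on a
finite set $\cX$ has the following property. For every procedure $\hat f$,
there is a law $P$ under which
\[
R(\hat f)-\min_jR(f_j)\ge\frac{\log M}{\eta n}
\]
both in expectation and with probability at least $1-\delta$.
\end{Theorem}

Let $\eta^*$ be the supremum of the $\eta$ for which the loss is
$\eta$-mixable, with $\eta^*=0$ if there is none. If $\eta^*=0$,
Theorem~\ref{thm:B} rules out any residual $O((\log M)/n)$, so
Assumption~\ref{hyp:mix} is necessary. If $0<\eta^*<\infty$ and the loss
is bounded, Theorem~\ref{thm:B} and Corollary~\ref{cor:main}(b) show that
the optimal residual in deviation is
\begin{equation}\label{eq:sharp}
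(1+o(1))\,\frac{\log M}{\eta^*n}\qquad\text{as }M\to\infty,\quad
\log M=o(n),\quad 1\le x=o(\log M).
\end{equation}
By Theorem~\ref{thm:A}(iii) with $\varepsilon=\kappa=0$ and $s\to0$, or by
\cite{Aud09}, the same holds in expectation without boundedness. For the
squared loss on $[-1,1]$, one has $\eta^*=1/2$ \cite{HKW98,Vov01}, and the
optimal residual is $(2+o(1))(\log M)/n$. That $1/\eta^*$ is the optimal
constant for adversarial sequences is classical \cite{HKW98,Vov98}. For
independent data, the lower bounds we know \cite{Tsy03,Aud09} are tight
only up to a constant factor.

Our second lower bound concerns the roles of $B$ and $x$. By scaling, we
may take $\eta=1$. Let $\Delta(n,M,B,x)$ be the infimum of the numbers
$\Delta$ with the following property: for every $1$-mixable loss and every
dictionary of size $M$, some procedure achieves the residual $\Delta$ with
probability at least $1-e^{-x}$ under every law for which the range is at
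most $B$. Put $B_*=\min(B,\log M)$ and, for $r,x\ge0$,
\[
\lambda(r,x)=\inf_{s>0}\frac{sr+x}{1-e^{-s}}.
\]

\begin{Theorem}\label{thm:C}
Let $n\ge1$, $M\ge2$, $B\in[2,\infty]$ and $x\ge1$.
\begin{enumerate}
\item[(i)] Up to absolute constant factors,
\[
\Delta(n,M,B,x)\asymp\min\Bigl\{B_*,\ \frac{\log M+xB_*}n\Bigr\}.
\]
\item[(ii)] Along any sequence of parameters such that $B_*\to\infty$,
$x+(\log M)/B_*\to\infty$ and $x+(\log M)/B_*=o(n)$,
\[
\Delta(n,M,B,x)=(1+o(1))\,\frac{B_*}n\,
\lambda\Bigl(\frac{\log M}{B_*},x\Bigr).
\]
\end{enumerate}
The lower bounds hold for the logarithmic loss on a finite alphabet.
\end{Theorem}

For example, $\Delta(n,M,\infty,x)=(1+o(1))\,x(\log M)/n$ when
$M,x\to\infty$ and $x=o(n)$. We do not determine the exact constant when
$B=\infty$ and $x$ is fixed; there, (i) gives only the order. Our upper
bounds are also not localized, so they do not contain those of
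\cite{MVZ23}.

\section{Preliminaries to the proof of Theorem~\ref{thm:A}}
\label{sec:prelimA}

The proof combines a bound on a Laplace transform with a deterministic
property of the weights. The first rests on an inequality for the function
\[
\psi_v(u)=\log(1-v+ve^u),\qquad v\in[0,1],\ u\in\mathbb R,
\]
which is nondecreasing in $u$, concave in $v$, and at least $vu$.

\begin{prop}\label{prop:elem}
Let $s>0$, $\nu=(1-e^{-s})/s$ and $b\ge2$. For every $u\le b-2$,
\[
\exp\Bigl(-\frac sb\psi_\nu(u)\Bigr)\le1-\frac{(1-e^{-s})u}b .
\]
\end{prop}

\begin{proof}
We first show that, for $u>0$ and $v\in[0,1]$,
\begin{equation}\label{eq:psi1}
\psi_v(u)\ge\frac{u(u+2)v}{2+uv}=uv+\frac{u^2v(1-v)}{2+uv}.
\end{equation}
Let $d(v)$ be the left side minus the right side. Then $d(0)=d(1)=0$ and
\[
d'(v)=\frac{e^u-1}{1+v(e^u-1)}-\frac{2u(u+2)}{(2+uv)^2}.
\]
We have $d'(0)=e^u-1-u-u^2/2>0$. We also have
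$d'(1)=(2-u)/(2+u)-e^{-u}<0$, because $\tanh(u/2)<u/2$. Now $d'$ has the
sign of a quadratic polynomial in $v$, so it changes sign exactly once in
$[0,1]$. Hence $d$ increases and then decreases, which gives
(\ref{eq:psi1}).

Next, for all $u\le b-2$ and $v\in[0,1]$,
\begin{equation}\label{eq:psi2}
\psi_v(u)\ge uv+\frac{u^2v(1-v)}{b-u(1-v)}=\frac{buv}{b-u+uv}.
\end{equation}
For $u\ge0$, this follows from (\ref{eq:psi1}) and $b-u\ge2$. For $u<0$,
write $\psi_v(u)=u+\psi_{1-v}(|u|)$, apply (\ref{eq:psi1}) to the last
term and use $b\ge2$.

Finally, $\nu=\int_0^1e^{-sr}dr$. By concavity in $v$ and (\ref{eq:psi2}),
\[
\psi_\nu(u)\ge\int_0^1\frac{bue^{-sr}}{b-u+ue^{-sr}}\,dr
=-\frac bs\log\Bigl(1-\frac{(1-e^{-s})u}b\Bigr).\qedhere
\]
\end{proof}

The next result holds for every sample. It says that an expert can have a
very small weight only if its score $S^t_j$ is very negative.

\begin{prop}\label{prop:det}
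For all $0\le t\le n$ and all $j$, we have $\theta^t_j>0$ and
\[
S^t_j\le K_j+2\kappa-\kappa\sqrt{\pi_j/\theta^t_j}.
\]
\end{prop}

\begin{proof}
On $\Theta$,
$\pen(\theta)=\KL(\theta,\pi)+2\kappa-2\kappa\sum_k\sqrt{\theta_k\pi_k}$.
This function is continuous and strictly convex, and its inward slope at
the boundary is $-\infty$. So the maximizer $\theta^t$ is unique and has
positive coordinates. The first-order condition provides a number
$\Lambda_t$ such that
\begin{equation}\label{eq:kkt}
S^t_k=\Lambda_t+\log(\theta^t_k/\pi_k)-\kappa\sqrt{\pi_k/\theta^t_k},
\qquad k=1,\dots,M.
\end{equation}
Let $F_t=\langle\theta^t,S^t\rangle-\pen(\theta^t)$. Averaging
(\ref{eq:kkt}) against $\theta^t$ gives
\[
F_t=\Lambda_t-2\kappa+\kappa\sum_k\sqrt{\theta^t_k\pi_k}
\ge\Lambda_t-2\kappa .
\]
Since $\log(\theta^t_j/\pi_j)\le K_j$, it remains to prove that $F_t\le0$.

We have $F_0=0$. The Hellinger term is convex, so the Bregman divergence
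of $\pen$ is at least that of the entropy term. With the first-order
condition, this gives
\[
\langle\theta,S^{t-1}\rangle-\pen(\theta)\le F_{t-1}-\KL(\theta,\theta^{t-1})
\qquad\text{for all }\theta\in\Theta .
\]
Therefore, by the variational formula for the relative entropy,
\[
F_t\le F_{t-1}+\max_{\theta\in\Theta}
\bigl[\langle\theta,g^t\rangle-\KL(\theta,\theta^{t-1})\bigr]
=F_{t-1}+\log\sum_k\theta^{t-1}_ke^{g^t_k}.
\]
The last sum equals $1$ by the definition of $g^t$.
\end{proof}

We also record some properties of $\lambda$. The inequality
$\lambda(r,x)\ge l$ is equivalent to $\sup_{s>0}[l(1-e^{-s})-sr]\le x$.
Hence, for $r,x>0$, the number $\lambda=\lambda(r,x)$ is the unique
solution larger than $r$ of
\begin{equation}\label{eq:poisson}
\lambda-r-r\log(\lambda/r)=x,
\end{equation}
and the infimum is attained at $s=\log(\lambda/r)$. The left side of
(\ref{eq:poisson}) equals $\int_r^\lambda(1-r/v)\,dv$, which is at least
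$(\lambda-r)^2/(2\lambda)$. It follows that
\begin{equation}\label{eq:lambda}
\lambda(r,x)\le r+\sqrt{2rx}+2x .
\end{equation}
Moreover, $\lambda(1,0)=\lambda(0,1)=1$ and $\lambda\ge\max(r,x)$. As an
infimum of linear functions, $\lambda$ is homogeneous, concave and upper
semicontinuous. It is therefore continuous on the segment $r+x=1$.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

Throughout this section, $j$ is fixed and $R(f_j)<\infty$, so $p_j>0$ a.s.
If $\theta_j>0$, then $\log(p_\theta/p_j)$ lies between $\log\theta_j$ and
$\max_k\log_+(p_k/p_j)$, and is thus integrable. By (\ref{eq:mix}),
\begin{equation}\label{eq:reduce}
\eta\bigl(R(f_\theta)-R(f_j)\bigr)\le P\log(p_j/p_\theta).
\end{equation}
Note also that $1/2\le1-\varepsilon\le w_t\le1$, whence
$n(1-\varepsilon)\le W\le n$. We start with the effect of the decreasing
weights $w_t$.

\begin{prop}\label{prop:gain}
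For every sample,
\[
\sum_{t=1}^nw_tg^t_j\le K_j+2\kappa-\varepsilon\kappa
\sqrt{\frac{\pi_j}{2\hat\theta_j}}.
\]
\end{prop}

\begin{proof}
Comparing the coefficients of each $g^t_j$, we see that
\[
\sum_{t=1}^nw_tg^t_j=(1-\varepsilon)S^n_j+\frac\varepsilon n
\sum_{t=0}^{n-1}S^t_j .
\]
Let $\bar\theta_j=n^{-1}\sum_{t=0}^{n-1}\theta^t_j$. By
Proposition~\ref{prop:det} and the convexity of $v\mapsto v^{-1/2}$, the
right side is at most
$K_j+2\kappa-\varepsilon\kappa(\pi_j/\bar\theta_j)^{1/2}$. Finally,
$\hat\theta_j\ge\bar\theta_j/2$, because $w_t\ge1/2$ and $W\le n$.
\end{proof}

For $b\ge3$, let $h_b$ be the function $-\log$, continued by its tangent
to the left of $e^{3-b}$:
\[
h_b(v)=\begin{cases}-\log v,& v\ge e^{3-b},\\
b-2-e^{b-3}v,&0<v<e^{3-b}.\end{cases}
\]
This function is convex and $h_b(v)\le\min(-\log v,\,b-2)$.

\begin{prop}\label{prop:dev}
Suppose that either $b\ge3$ and $h=h_b$, or $b=B+2<\infty$ and $h=-\log$.
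For every $x>0$, with probability at least $1-e^{-x}$,
\[
(1-e^{-s})\,W\,Ph(p_{\hat\theta}/p_j)\le s\sum_{t=1}^nw_tg^t_j+bx .
\]
\end{prop}

\begin{proof}
Let $\E_{t-1}$ denote expectation given $Z_1,\dots,Z_{t-1}$. Put
\[
U_t=h\bigl(p_{\theta^{t-1}}(Z_t)/p_j(Z_t)\bigr),\qquad
u_t=\E_{t-1}U_t=Ph(p_{\theta^{t-1}}/p_j).
\]
In both cases, $U_t\le b-2$ a.s. Since $h\le-\log$ and $\psi_\nu$ is
nondecreasing, we also have $g^t_j\ge\psi_\nu(U_t)$.
Proposition~\ref{prop:elem} yields
\[
\E_{t-1}\exp\Bigl(-\frac sbg^t_j\Bigr)\le1-\frac{(1-e^{-s})u_t}b
\le\exp\Bigl(-\frac{(1-e^{-s})u_t}b\Bigr).
\]
As $w_t\in[0,1]$, Jensen's inequality allows us to multiply both exponents
by $w_t$. Iterating over $t$, we obtain
\[
\E\exp\Bigl[\frac1b\sum_{t=1}^nw_t\bigl((1-e^{-s})u_t-sg^t_j\bigr)\Bigr]\le1 .
\]
The result follows from Markov's inequality, because
$W\,Ph(p_{\hat\theta}/p_j)\le\sum_tw_tu_t$ by the convexity of $h$.
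\end{proof}

We can now prove the three claims. Their residuals are nonnegative, so in
each case we may replace $\eta(1-e^{-s})W$ by the smaller number $D$ at
the last step.

Claim (i) is trivial if $B=\infty$. Otherwise, it follows from
(\ref{eq:reduce}), Proposition~\ref{prop:dev} with $h=-\log$, and
Proposition~\ref{prop:gain}.

For claim (ii), apply Proposition~\ref{prop:dev} for every integer
$m\ge0$, with $b+m$ in place of $b$, with $h=h_{b+m}$, and with $x+1+m$ in
place of $x$. All these inequalities hold together with probability at
least $1-e^{-x}\sum_{m\ge0}e^{-1-m}\ge1-e^{-x}$. On this event, let $m$ be
the smallest nonnegative integer such that $\hat\theta_j\ge e^{3-b-m}$.
Since $p_{\hat\theta}/p_j\ge\hat\theta_j$, the truncation has no effect on
the final aggregate:
\[
h_{b+m}(p_{\hat\theta}/p_j)=\log(p_j/p_{\hat\theta}).
\]
By (\ref{eq:reduce}) and Proposition~\ref{prop:gain},
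\[
\eta(1-e^{-s})W\bigl(R(f_{\hat\theta})-R(f_j)\bigr)
\le s(K_j+2\kappa)+b(x+1)+\Gamma,
\]
where
\[
\Gamma=m(b+x+1+m)-s\varepsilon\kappa\sqrt{\frac{\pi_j}{2\hat\theta_j}}.
\]
It remains to check that $\Gamma\le0$. This is clear if $m=0$. If $m\ge1$,
then $\hat\theta_j<e^{4-b-m}$ by minimality. Using the condition on $b$,
together with $b+x\ge3$ and $17/\sqrt2>12$, we get
\[
\Gamma\le(b+x)\Bigl[\frac{m(m+4)}3-12e^{(m-4)/2}\Bigr].
\]
The inequality $m(m+4)\le36e^{(m-4)/2}$ holds for $m=1,2,3,4$: the left
side is $5,12,21,32$ and the right side is at least $8,13,21,36$. It
extends to larger $m$, since $(m+1)(m+5)/(m(m+4))<\sqrt e$ for $m\ge4$.
This proves (ii).

For claim (iii), the inequality $\psi_\nu(u)\ge\nu u$ gives
$\E_{t-1}g^t_j\ge\nu P\log(p_j/p_{\theta^{t-1}})$. The variables $g^t_j$
are bounded, because $g^t_j\ge\log(1-\nu)$ and $S^t_j\le K_j+2\kappa$. By
(\ref{eq:reduce}), convexity and Proposition~\ref{prop:gain},
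\[
\eta\nu W\bigl(\E R(f_{\hat\theta})-R(f_j)\bigr)
\le\E\sum_{t=1}^nw_tg^t_j\le K_j+2\kappa .
\]
Multiplying by $s$ completes the proof of Theorem~\ref{thm:A}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), let $j$ minimize the right side, which is deterministic. We have
$D\ge\eta n/4$. If $b_j=B+2$, use Theorem~\ref{thm:A}(i). Otherwise,
$b_j=2K_j+2\log\xi+13$ with $\xi=\max(1,(1+x)/\kappa)$. Since
$\kappa\xi\ge1+x$ and $\log\xi\le x$,
\[
\kappa\sqrt{\pi_je^{b_j}}=e^{13/2}\kappa\xi e^{K_j/2}
\ge665(1+x)(1+K_j/2)\ge442+68K_j+102x\ge34(b_j+x).
\]
So Theorem~\ref{thm:A}(ii) applies with $b=b_j$.

For (b), the best choice of $s$ in Theorem~\ref{thm:A}(i) gives the
residual $\lambda(\log M,(B+2)x)/(\eta n)$. Now use (\ref{eq:lambda}).
\end{proof}

\section{Preliminaries to the proofs of Theorems~\ref{thm:B}
and~\ref{thm:C}}\label{sec:prelimBC}

Assumption~\ref{hyp:cvx} is in force in this section. Both lower bounds
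come from one construction, in which the dictionary plays the role of a
random code. A predictor can be good for only a few indices, so learning
amounts to list decoding. The latter is ruled out by the change of measure
that is used for converses in channel coding (see, e.g., \cite{VH94}). As
is customary (see, e.g., \cite{Aud09}), we dilute the information by
putting most of the mass on an uninformative point.

Let $(A,Y)$ be a random pair with finite support and
$L=\E\ell(Y,A)<\infty$. Denote by $\cA_0\subset\cA$ the support of $A$, by
$\mu_a$ the law of $Y$ given $A=a$, and by $\bar\mu$ the law of $Y$. Let
\[
\iota=\log\frac{\mu_A(Y)}{\bar\mu(Y)},\qquad I=\E\iota,
\]
so that $I$ is the mutual information of $A$ and $Y$. With the convention
$0\cdot\infty=0$, define, for a finitely supported law $\mu$ on $\cY$ and
an integer $N\ge1$,
\[
H(\mu)=\inf_{a\in\cA}\sum_y\mu(y)\ell(y,a),\qquad
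H_N=\E H\Bigl(\frac1N\sum_{i=1}^N\mu_{A_i}\Bigr),
\]
where $A_1,A_2,\dots$ are independent copies of $A$.

Choose $y_0\in\cY$ and a minimizer $a_0$ of $\ell(y_0,\cdot)$. Let
$\cX=\{*\}\cup\cA_0^M$, and define the dictionary by $f_j(*)=a_0$ and
$f_j(a_1,\dots,a_M)=a_j$. Given $\rho\in[0,1]$, let $P_j$ be the following
law. With probability $1-\rho$, the observation is $(*,y_0)$. With
probability $\rho$, it is \emph{informative}: $X=(A_1,\dots,A_M)$, and $Y$
is drawn from $\mu_{A_j}$. Write $R_j$ for the risk under $P_j$, and
$\iota_1,\iota_2,\dots$ for independent copies of $\iota$.

\begin{prop}\label{prop:list}
Let $N\ge1$ and $k\ge0$ be integers, and let $\tau$ and $G\le H_N-L$ be
real numbers. For every procedure $\hat f$, there is an index $j$ such
that, under $P_j$, the inequality $R_j(\hat f)-R_j(f_j)\ge\rho G$ holds
with probability at least
\[
\PP\bigl(\Bin(n,\rho)\le k\bigr)
\Bigl[\PP(\iota_1+\dots+\iota_k\le\tau)-\frac{(N-1)e^\tau}M\Bigr].
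\]
Moreover, $R_j(\hat f)-R_j(f_j)\ge-\rho L$ always holds.
\end{prop}

\begin{proof}
For a predictor $f$, put
\[
r_j(f)=\E\sum_y\mu_{A_j}(y)\,\ell\bigl(y,f(A_1,\dots,A_M)\bigr)\ge0 .
\]
By the choice of $a_0$, we have $R_j(f)-R_j(f_j)\ge\rho(r_j(f)-L)$. This
gives the last claim. By the definition of $H$, the average of $r_j(f)$
over any $N$ distinct indices is at least $H_N$. Hence the list
$J(f)=\{j:r_j(f)<H_N\}$ has at most $N-1$ elements, and
$R_j(f)-R_j(f_j)\ge\rho G$ for every $j\notin J(f)$.

The set of positions of the informative observations has the same law
under every $P_j$, and its size is $\Bin(n,\rho)$. Condition on this set,
and suppose that its size is at most $k$. Then $J=J(\hat f)$ is a function
of $k$ independent informative observations, some of which it may ignore.
Let $\PP_j$ be their joint law under $P_j$. Let $\PP_0$ be their joint law
when each label is instead drawn from $\bar\mu$, independently of $X$.
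Under $\PP_j$, the variable $\log(d\PP_j/d\PP_0)$ is distributed as
$\iota_1+\dots+\iota_k$. Therefore
\[
\PP_j(j\in J)\le\PP(\iota_1+\dots+\iota_k>\tau)+e^\tau\PP_0(j\in J).
\]
Since $\sum_j\PP_0(j\in J)\le N-1$, the average over $j$ of
$\PP_j(j\notin J)$ is at least the bracket in the statement. Integrating
over the set of positions, we find that the claimed bound holds on average
over $j$, and hence for some $j$.
\end{proof}

The second ingredient translates the failure of mixability into a pair
$(A,Y)$ for which the gain in risk exceeds $I/\eta$.

\begin{prop}\label{prop:dual}
If the loss is not $\eta$-mixable, then there are a pair $(A,Y)$ as above
and an integer $N$ such that $H_N>L+I/\eta$.
\end{prop}

\begin{proof}
The set of triples $(\theta,(a_i)_i,a)$ such that $a$ is an admissible
value of $\sigma$ in (\ref{eq:mix}) is compact. If its sections over
$(\theta,(a_i)_i)$ were all nonempty, their lexicographic minimum would
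define a Borel map $\sigma$. So there are distinct predictions
$a_1,\dots,a_m$ and positive weights $\theta_1,\dots,\theta_m$, summing to
one, such that no $a\in\cA$ satisfies
\[
\ell(y,a)\le\gamma(y):=-\frac1\eta\log\sum_i\theta_ie^{-\eta\ell(y,a_i)}
\qquad\text{for all }y .
\]
By compactness, this remains true when $y$ is restricted to some finite
set $\cY_0$, on which we may assume that $\gamma$ is finite.

Let $\mathcal C$ be the set of $v\in\mathbb R^{\cY_0}$ for which some
$a\in\cA$ satisfies $\ell(y,a)\le v(y)$ on $\cY_0$. This set is closed,
convex, contained in the nonnegative orthant and stable under increasing
coordinates. It does not contain $\gamma$. By strict separation, there is
a probability vector $\bar\mu$ on $\cY_0$ such that
$\inf_{v\in\mathcal C}\langle\bar\mu,v\rangle>\langle\bar\mu,\gamma\rangle$
(any vector works if $\mathcal C$ is empty). Mixing in a small multiple of
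the uniform law preserves this inequality, so we may assume that $\bar\mu$
has full support. The infimum then equals $H(\bar\mu)$.

Now draw $Y$ from $\bar\mu$ and, given $Y=y$, let $A=a_i$ with probability
$\theta_ie^{\eta(\gamma(y)-\ell(y,a_i))}$. Then $L<\infty$. The mutual
information is at most the mean divergence of the conditional law of $A$
from any fixed law, in particular from $\theta$. Thus
$I\le\eta(\langle\bar\mu,\gamma\rangle-L)$, and so
$L+I/\eta<H(\bar\mu)$.

Finally, fix $\zeta\in(0,1)$. By the law of large numbers, almost surely
$N^{-1}\sum_{i\le N}\mu_{A_i}\ge(1-\zeta)\bar\mu$ for all large $N$. As
$\ell\ge0$, Fatou's lemma gives $\liminf_NH_N\ge(1-\zeta)H(\bar\mu)$. It
suffices to take $\zeta$ small.
\end{proof}

\section{Proofs of Theorems~\ref{thm:B} and~\ref{thm:C}}
\label{sec:proofBC}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $(A,Y)$ and $N$ from Proposition~\ref{prop:dual}. We can choose real
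numbers $G\le H_N-L$, $I'>I$ and $\alpha\in(0,1)$ such that
$\alpha^2G>I'/\eta$. For $n\ge(\log M)/I'$, apply
Proposition~\ref{prop:list} with
\[
k=\Bigl\lfloor\frac{\alpha\log M}{I'}\Bigr\rfloor,\qquad\tau=kI',\qquad
\rho=\frac{\alpha^2\log M}{I'n}\le1 .
\]
Let $M\to\infty$. Then $k\to\infty$ and $n\rho/k\to\alpha<1$. By
Chebyshev's inequality, $\PP(\Bin(n,\rho)\le k)\to1$ uniformly in $n$. By
the law of large numbers, $\PP(\iota_1+\dots+\iota_k\le\tau)\to1$. Also,
$e^\tau/M\le M^{\alpha-1}\to0$.

So, under some $P_j$, the excess risk is at least $\rho G$ with
probability $1-o(1)$. It is never less than $-\rho L$, so its expectation
is at least $\rho(G-o(1))$. Both bounds exceed $(\log M)/(\eta n)$ for
large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The upper bound in (i) follows from Corollary~\ref{cor:main}(a), with the
uniform prior and $\kappa=1+x$, and from the fact that $f_\pi$ has excess
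risk at most $B_*$. Indeed, $p_\pi\ge e^{-B_*}p_j$ a.s.

For the lower bounds, put $r=(\log M)/B_*$ and
$q=\max\{2,\lfloor e^{B_*-1}\rfloor\}$. One checks that
\[
q\le e^{B-1},\qquad2(q-1)\le M,\qquad
\max(B_*/4,\,B_*-1.7)\le\log q\le B_* .
\]
Let $\cY=\{1,\dots,q\}$, let $\cA$ be the set of probability vectors on
$\cY$, and let $\ell(y,a)=-\log a(y)$. This loss is $1$-mixable and
satisfies Assumption~\ref{hyp:cvx}. Let $a^y\in\cA$ be proportional to $1$
at $y$ and to $e^{-B}$ elsewhere. Take $Y$ uniform and $A=a^Y$. The
dictionary of Section~\ref{sec:prelimBC} then has range at most $B$, and
\[
\iota=\log q,\qquad L=\log\bigl(1+(q-1)e^{-B}\bigr)
\le\log\Bigl(1+\frac{q-1}{eq}\Bigr).
\]
Here $H$ is the Shannon entropy, so $H(\mu)\ge-\log\sum_y\mu(y)^2$. For
the empirical law of $q$ independent uniform letters, this sum has mean
$(2q-1)/q^2$. By Jensen's inequality,
\[
H_q-L\ge G:=\log\frac{q^2}{2q-1}-\log\Bigl(1+\frac{q-1}{eq}\Bigr)
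\ge\max\Bigl\{\log q-1.01,\ \frac{\log q}6\Bigr\}.
\]
For $q\ge4$, the second bound in the maximum follows from the first. For
$q=2,3$, it is checked directly.

Let $k\ge0$ be the largest integer such that $2(q-1)q^k\le M$. Then
$q^k\le M<q^{k+3}$, so that $r-3<k\le(\log M)/\log q$.
Proposition~\ref{prop:list}, with $N=q$ and $\tau=k\log q$, shows that
\begin{equation}\label{eq:lower}
\Delta(n,M,B,x)\ge\rho G\qquad\text{whenever}\qquad
\PP\bigl(\Bin(n,\rho)\le k\bigr)>2e^{-x}.
\end{equation}
This condition holds for $\rho=\min\{1,(k+1)/(4n)\}$, by Markov's
inequality and $3/4>2/e$. It also holds for $\rho=\min\{1/2,x/(8n)\}$,
since then $(1-\rho)^n\ge4^{-n\rho}\ge4^{-x/8}>2e^{-x}$. As $G\ge B_*/24$
and $k+1\ge r/3$, these two choices prove the lower bound in (i).

We turn to (ii). Let $T=r+x$, so that $T\to\infty$ and $T/n\to0$. By
passing to subsequences, we may assume that $r/T\to\alpha\in[0,1]$. Put
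$\lambda_0=\lambda(\alpha,1-\alpha)>0$. By homogeneity and continuity,
$\lambda(r,x)/T\to\lambda_0$. So we must show that
$n\Delta/(B_*T)\to\lambda_0$.

Fix $s>0$ and $\varepsilon\in(0,1/2]$, and take the uniform prior and
$\kappa=1+x$. For large $M$, uniformly in $x$, the number
$b=\log M+4\log\log M$ satisfies the condition of
Theorem~\ref{thm:A}(ii). We use part (i) of that theorem if $B\le\log M$,
and part (ii) otherwise. In both cases,
\[
n\Delta\le\frac{s\log M+2s(1+x)+(1+o(1))B_*(1+x)}
{(1-\varepsilon)(1-e^{-s})}.
\]
After division by $B_*T$, the right side tends to
$(s\alpha+1-\alpha)/((1-\varepsilon)(1-e^{-s}))$. Taking the infimum over
$s$ and $\varepsilon$ gives $\limsup n\Delta/(B_*T)\le\lambda_0$.

For the converse, note that $G/B_*\to1$ and $k/T\to\alpha$. Take
$\rho=uT/n$ for a fixed $u\in(0,\lambda_0)$. It suffices to verify the
condition in (\ref{eq:lower}), far enough along the sequence, for every
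such $u$ close to $\lambda_0$. If $\alpha=1$, then $u<\lambda_0=1$, and
$\PP(\Bin(n,\rho)\le k)\to1$ by Chebyshev's inequality. If $\alpha<1$,
then $\lambda_0>\alpha$, and we take $u\in(\alpha,\lambda_0)$. Since
$\rho\to0$ and $k/n\to0$, Stirling's formula gives
\[
\frac1T\log\PP\bigl(\Bin(n,\rho)=k\bigr)\longrightarrow
-\bigl(u-\alpha-\alpha\log(u/\alpha)\bigr),
\]
where the limit is read as $-u$ if $\alpha=0$. By (\ref{eq:poisson}), or
by $\lambda_0=1$ if $\alpha=0$, this limit is larger than $-(1-\alpha)$.
The latter is the limit of $T^{-1}\log(2e^{-x})$, which completes the
proof.
\end{proof}

We close with the example announced in Section~\ref{sec:intro}. It adapts
to a dictionary of size two an argument that Mourtada \cite{Mou25} used
for discrete distributions. Consider the logarithmic loss on $\{0,1\}$,
without covariates, and let $0<x\le n$ and $\rho=x/(2n)$. Let $f_1$ be the
point mass at $0$, and let $f_2$ be the Bernoulli law with mean $\rho$.
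Denote by $v$ the mass that a procedure assigns to $1$ after observing $n$
zeros.

If the data are drawn from $f_1$, the excess risk is $-\log(1-v)\ge v$
almost surely. If they are drawn from $f_2$, they are all zero with
probability $(1-\rho)^n\ge2^{-x}>e^{-x}$, and the excess risk is then at
least $\rho\log(\rho/(ev))$. Consequently, a procedure with residual $C/n$
in expectation, or at some fixed confidence level, has residual at least
\[
\frac x{2n}\log\frac x{2eC}
\]
at level $1-e^{-x}$. So the logarithmic term in
Corollary~\ref{cor:main}(a) with $\kappa=1$ cannot be removed. As for the
$Q$-aggregate with uniform prior, it minimizes a convex combination of the
empirical risk of $f_\theta$ and the $\theta$-average of the empirical
risks of $f_1$ and $f_2$. On a sample of zeros, both terms are minimal
only at $f_1$. Hence $v=0$ and, taking $x=1$, its risk under $f_2$ is
infinite with probability at least $1/2$.

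\end{document}
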